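\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}[defn]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{corollary}[defn]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lo}{\underline{a}}
\newcommand{\up}{\overline{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\gap}{gap}

\title{Capacitated Dynamic Equilibria\\ Without Dominating Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

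\begin{document}
\maketitle

\begin{abstract}
Graf, Harks and Palkar introduced capacitated dynamic equilibria to describe
electric vehicles in Vickrey's queueing model. Agents choose among infinitely
many walks, which they rank by an aggregation function of travel time and price,
and the flow is confined to a closed convex restriction set. An equilibrium is
known to exist if finitely many walks dominate all others. We determine exactly
for which aggregation functions this hypothesis can be deleted.
\begin{enumerate}
\item If costs are strictly increasing or unbounded in the travel time, then
\emph{every} non-empty closed convex restriction set admits an equilibrium, even
for locally integrable inflow rates on an infinite time horizon. This holds more
generally for an explicit class of \emph{regular} aggregation functions.
\item For \emph{every} other aggregation function there is an instance with one
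commodity, three nodes and five edges that has no equilibrium.
\end{enumerate}
The feasible flows need not form a weakly compact set, and all of them may have
infinite total travel time. We overcome this by showing that the associated
variational inequality becomes solvable after a generic order-preserving
rescaling of the costs.
\end{abstract}

\section{Introduction}

An electric vehicle may have to leave its route, recharge and come back. Dynamic
traffic assignment for such vehicles therefore has to work with walks in place of
simple paths, and even a small network offers infinitely many strategies. Graf,
Harks and Palkar~\cite{GHP} developed such a model on top of Vickrey's
deterministic queues~\cite{Vickrey}. An agent evaluates a walk with travel time
$\mu$ and price $p$ by a number $c(\mu,p)$, where the \emph{aggregation function}
$c$ is continuous and non-decreasing. Battery limits and other side constraints
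are encoded in a closed convex set $S$ of flows. A flow in $S$ is a
\emph{capacitated dynamic equilibrium} if no small group of agents can move to a
cheaper walk without leaving $S$.

The main theorem of that paper~\cite[Theorem~4.2]{GHP} establishes existence
under one further hypothesis. There has to be a \emph{finite dominating set},
that is, a finite set of walks containing, for each walk $Q$, a walk that is
never more expensive than $Q$ and is available as a deviation whenever $Q$ is.
This holds for battery constraints alone, but it fails as soon as one caps the
inflow rate of every walk (Example~\ref{ex:nodom}). Without it, several things go
wrong:
\begin{itemize}
\item Flow can escape to longer and longer walks, so $S$ need not be weakly
compact.
\item Every flow in $S$ may use infinitely many walks, so the problem cannot be
truncated to a finite walk set.
\item Every flow in $S$ may have infinite total cost, so the usual variational
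inequality need not even be defined.
\end{itemize}
It is natural to ask whether equilibria nevertheless exist for all closed convex
sets $S$.

\subsection{Our Contribution}

We answer this question for every aggregation function. Call $\gamma$ a
\emph{saturation level} of $c$ if, for some price, all sufficiently long trips
cost exactly $\gamma$. Call $c$ \emph{irregular} if, for some price, a saturation
level is attained at exactly one travel time, and \emph{regular} otherwise.

\begin{enumerate}
\item For regular aggregation functions, a capacitated dynamic equilibrium exists
for every non-empty closed convex restriction set (Theorem~\ref{thm:main}). This
covers all costs that are strictly increasing or unbounded in the travel time,
including the linear costs used in~\cite{GHP}. We also drop the assumptions that
inflow rates are bounded and have bounded support. The equilibrium we obtain even
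withstands simultaneous deviations on many walks and at many times.

\item For each irregular aggregation function, for instance
$c(\mu,p)=p+\min\{\mu,1\}$, we construct an instance without equilibrium
(Theorem~\ref{thm:counter}). It meets all hypotheses of~\cite[Theorem~4.2]{GHP}
except for the finite dominating set. That hypothesis can thus be deleted
\emph{if and only if} the aggregation function is regular
(Corollary~\ref{cor:char}).

\item For arbitrary aggregation functions, $\eps$-equilibria exist for all
$\eps>0$ (Corollary~\ref{cor:eps}).
\end{enumerate}

The existence proof uses that the equilibrium condition depends only on the
\emph{order} of the costs. We may therefore compose the costs with strictly
increasing functions before writing down a variational inequality. We show that a
generic choice of these functions prevents all approximate solutions from
escaping to infinity (Theorem~\ref{thm:VI}).

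\subsection{Related Work}

\subparagraph{Existence of Dynamic Equilibria.}
The variational inequality approach is due to Friesz et al.~\cite{Friesz}. For
finite path sets, existence was proved by Zhu and Marcotte~\cite{ZM}, Meunier and
Wagner~\cite{MW}, Han, Friesz and Yao~\cite{HFY}, and Cominetti, Correa and
Larr\'e~\cite{CCL}. Our treatment of the network loading adapts the arguments
of~\cite{CCL} and~\cite{GHP}. Graf, Harks and Schwarz~\cite{GHS} work with all
walks of a network, but ask which given flows can be enforced by tolls.

\subparagraph{Side Constraints.}
The model and the equilibrium concept of this paper are those of~\cite{GHP},
which builds on the static concept of Larsson and Patriksson~\cite{LP}. Graf and
Harks~\cite{GH} later developed a general framework for side-constrained dynamic
equilibria. They prove existence for convex constraint sets and
weak-strong continuous delay operators and, for suitable equilibrium notions, for
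non-convex volume constraints. Their convex result again uses a variational
inequality in $L^2$. We know of no earlier existence theorem for arbitrary closed
convex constraints on infinitely many walks.

\subparagraph{Variational Principles.}
Creating minimizers by a small perturbation is the theme of the variational
principles of Ekeland~\cite{Ekeland} and Stegall~\cite{Stegall}. We borrow the
Baire category scheme of Deville, Godefroy and Zizler~\cite{DGZ}. Versions for
families of functions appear, for example, in~\cite{DP,Georgiev,TZ}. In our
setting the perturbation must preserve the order of the costs, and one
perturbation must serve all cost profiles that the traffic can produce. This is
the content of Lemma~\ref{lem:dense}.

\section{The Model}\label{sec:model}

\subsection{Networks and Walks}

Let $G=(V,E)$ be a finite directed graph, possibly with loops and parallel edges.
Each edge $e$ has a capacity $\nu_e>0$ and a transit time $\tau_e>0$, and we put
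$\tau_{\min}:=\min_e\tau_e$. Each commodity $i$ from a finite set $I$ has a
source $s_i$, a sink $t_i$, edge prices $p_{i,e}\ge0$ and a locally integrable
inflow rate $u_i:\R_{\ge0}\to\R_{\ge0}$. The battery-extended networks
of~\cite{GHP}, in which recharging options are represented by cycles, are of this
form.

We write $\W_i$ for the set of finite $s_i,t_i$-walks and assume that it is
non-empty. The sets $\W_i$ are regarded as disjoint, and $\W$ is their union. A
walk $W=(e^W_1,\dots,e^W_{k_W})\in\W_i$ has length $k_W$ and price
$p_W:=\sum_j p_{i,e^W_j}$. There are only finitely many walks of each length, and
each bounded interval contains only finitely many of the values $p_W$.

\subsection{Walk-Flows and Restriction Sets}\label{sec:sets}

The set of \emph{walk-flows} is
\[
K:=\Big\{h=(h_W)_{W\in\W}\ \Big|\ h_W\ge0\text{ measurable, }
\sum_{W\in\W_i}h_W=u_i\text{ a.e.\ for all }i\in I\Big\},
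\]
where functions that agree almost everywhere are identified. For $h^n,h\in K$ we
say that $h^n\to h$ \emph{strongly} if $\sum_W\int_0^T|h^n_W-h_W|\to0$ for all
$T$, and \emph{weakly} if $\int_0^Th^n_W\to\int_0^Th_W$ for all $W$ and $T$. All
elements of $K$ have the same total volume on $[0,T]$. Hence, if $h^n\to h$
weakly in $K$, then for all $T,\eps>0$ there is a finite set $\W'\subseteq\W$
with
\begin{equation}\label{eq:tail}
\sum_{W\notin\W'}\int_0^Th^n_W\le\eps\qquad\text{for all }n.
\end{equation}

\begin{defn}
A \emph{restriction set} is a non-empty convex set $S\subseteq K$ that is closed
under strong convergence.
\end{defn}

In~\cite{GHP} the $u_i$ are bounded and supported in an interval $[0,T]$, and one
is given a closed convex subset of $L^2([0,T])^{\W}$ that meets $K$. Only its
intersection with $K$ enters the equilibrium concept. These intersections are
precisely our restriction sets. Indeed, for such $u_i$, \eqref{eq:tail} shows
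that strong convergence in $K$ is equivalent to $L^2$-convergence of every
coordinate, and also to $\sum_W\|h^n_W-h_W\|_2^2\to0$. So each such intersection
is strongly closed. Conversely, a restriction set equals the intersection of $K$
with its closure in the product space $L^2([0,T])^{\W}$.

\section{Dynamic Equilibria with Convex Constraints}

\subsection{Network Loading}

We describe the Vickrey model in cumulative form. The \emph{network loading} of
$h\in K$ consists of continuous non-decreasing functions
$F_{W,j}:\R_{\ge0}\to\R_{\ge0}$ for $W\in\W$ and $0\le j\le k_W$. Here
$F_{W,j}(\theta)$ is the volume that has traversed the first $j$ edges of $W$ by
time $\theta$. Together with the cumulative edge inflows $F_e$, the queue lengths
$q_e$ and the exit times $T_e$, these functions satisfy
\begin{gather}
F_{W,0}(\theta)=\int_0^\theta h_W,\qquad
F_e=\sum_{(W,j):\,e^W_j=e}F_{W,j-1},\label{eq:L1}\\
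q_e(\theta)=\max_{0\le\zeta\le\theta}
\big(F_e(\theta)-F_e(\zeta)-\nu_e(\theta-\zeta)\big),\qquad
T_e(\theta)=\theta+\tau_e+\frac{q_e(\theta)}{\nu_e},\label{eq:L2}\\
F_{W,j}=0\text{ on }[0,\tau_e]\quad\text{and}\quad
F_{W,j}(T_e(\theta))=F_{W,j-1}(\theta)\qquad\text{for }e=e^W_j.\label{eq:L3}
\end{gather}
Formula~\eqref{eq:L2} is the standard expression for a queue that operates at
capacity (see~\cite[Section~2.2]{CCL}), so this is the loading used
in~\cite[Section~3.1]{GHP}. The travel time along $W$ for departure time $\theta$
is
\[
\mu_W(h,\theta):=\big(T_{e^W_{k_W}}\circ\dots\circ T_{e^W_1}\big)(\theta)-\theta .
\]
The next lemma, proved in Appendix~\ref{app}, contains everything that the
existence proof needs to know about the physical model.

\begin{lemma}\label{lem:loading}
Every $h\in K$ has a unique network loading. For all $W\in\W$ and $T>0$:
\begin{enumerate}
\item[(a)] The functions $\mu_W(h,\cdot)$, $h\in K$, are uniformly bounded and
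equicontinuous on $[0,T]$, and they are bounded below by $k_W\tau_{\min}$.
\item[(b)] If $h^n\to h$ weakly in $K$, then $\mu_W(h^n,\cdot)\to\mu_W(h,\cdot)$
uniformly on $[0,T]$.
\end{enumerate}
\end{lemma}

\subsection{Capacitated Dynamic Equilibria}

An \emph{aggregation function} is a continuous function $c:\R\times\R\to\R$ that
is non-decreasing in each argument. Every commodity $i$ has such a function
$c_i$, and the cost of $W\in\W_i$ is
\[
\Psi_W(h,\theta):=c_i\big(\mu_W(h,\theta),p_W\big).
\]
For distinct $W,Q\in\W_i$, let $H^{W\to Q}(h,\theta,\eps,\delta)\in K$ arise from
$h$ by subtracting $\min\{h_W,\eps\}\one_{[\theta,\theta+\delta]}$ from $h_W$ and
adding it to $h_Q$. Given a restriction set $S$, the set $D_W(h,\theta)$ of
\emph{unsaturated alternatives} consists of all $Q$ for which there are
arbitrarily small $\delta>0$ such that $H^{W\to Q}(h,\theta,\eps,\delta)\in S$
for some $\eps=\eps(\delta)>0$.

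\begin{defn}[{\cite[Definition~3.4]{GHP}}]
A flow $h\in S$ is a \emph{capacitated dynamic equilibrium} if, for all $W\in\W$
and almost all $\theta\ge0$,
\begin{equation}\label{eq:CDE}
h_W(\theta)>0\ \Longrightarrow\
\Psi_W(h,\theta)\le\Psi_Q(h,\theta)\ \text{ for all }Q\in D_W(h,\theta).
\end{equation}
\end{defn}

We will prove existence for a stronger notion, in which the deviating agents may
coordinate in order to stay inside $S$.

\begin{defn}
An \emph{improving rerouting} of $h$ is a family of measurable functions
$d_{WQ}\ge0$, indexed by pairs of walks of the same commodity and not all zero
almost everywhere, such that $\sum_Qd_{WQ}\le h_W$ and $d_{WQ}(\theta)=0$ unless
$\Psi_Q(h,\theta)<\Psi_W(h,\theta)$. It leads to the flow with components
$h_W-\sum_Qd_{WQ}+\sum_Qd_{QW}$. A flow $h\in S$ is \emph{group-stable} if no
improving rerouting leads to a flow in $S$.
\end{defn}

\begin{lemma}\label{lem:group}
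Every group-stable flow is a capacitated dynamic equilibrium.
\end{lemma}

\begin{proof}
By Lebesgue's differentiation theorem, almost every $\theta$ with $h_W(\theta)>0$
satisfies $\int_\theta^{\theta+\delta}h_W>0$ for all $\delta>0$. Suppose that
some $Q\in D_W(h,\theta)$ is strictly cheaper than $W$ at such a time. By
continuity, it is strictly cheaper on some interval $[\theta,\theta+\delta']$.
There are $\delta\in(0,\delta']$ and $\eps>0$ with
$H^{W\to Q}(h,\theta,\eps,\delta)\in S$, and this flow results from an improving
rerouting.
\end{proof}

\section{Existence of Capacitated Dynamic Equilibria}

We begin with the condition on the aggregation functions and the main theorem.

\begin{defn}\label{def:regular}
A number $\gamma$ is a \emph{saturation level} of an aggregation function $c$ if
there is a $p\ge0$ with $c(\mu,p)=\gamma$ for all sufficiently large $\mu$. The
function $c$ is \emph{irregular} if, for some saturation level $\gamma$ and some
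$p'\ge0$, the equation $c(\mu,p')=\gamma$ has exactly one solution
$\mu\in(0,\infty)$. Otherwise $c$ is \emph{regular}.
\end{defn}

\begin{theorem}\label{thm:main}
Consider any network with finitely many commodities, locally integrable inflow
rates and regular aggregation functions. Then every restriction set contains a
group-stable flow. In particular, a capacitated dynamic equilibrium exists.
\end{theorem}

The proof has two parts. In Section~\ref{sec:VI} we solve an abstract variational
inequality in which costs accumulate only from below. In Section~\ref{sec:ties}
we bring regular aggregation functions into this form by breaking ties.

\subsection{A Variational Inequality with Rescaled Costs}\label{sec:VI}

Consider countably many \emph{populations} $b$. Each has a non-empty countable
set $\Omega_b$ of strategies and a non-negative demand $\bar u_b\in L^1([0,1])$
of mass $m_b:=\int_0^1\bar u_b$, where $\sum_bm_b\le1$. Let $\Omega$ be the
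disjoint union of the $\Omega_b$ and let
\[
X:=\Big\{x\in L^1(\Omega\times[0,1])\ \Big|\ x\ge0,\
\sum_{w\in\Omega_b}x_w=\bar u_b\text{ for all }b\Big\}.
\]
This set is closed and convex. For $B\subseteq\Omega$ we write
$x(B):=\sum_{w\in B}\int_0^1x_w$, and for bounded $g$ we write
$\pair gx:=\sum_w\int_0^1g_wx_w$.

Let $C\subseteq X$ be non-empty, closed and convex. Suppose that each $x\in C$
determines continuous cost functions $a_w(x):[0,1]\to[\lo_w,\up_w]$,
$w\in\Omega$, where the bounds $0\le\lo_w\le\up_w\le1$ do not depend on $x$. We
make two assumptions.
\begin{enumerate}
\item[(A1)] For each $w$, the family $\{a_w(x)\mid x\in C\}$ is equicontinuous.
If $x^n\in C$ converges weakly in $L^1$ to $x\in C$, then $a_w(x^n)\to a_w(x)$
uniformly.
\item[(A2)] Every infinite sequence of distinct strategies of one population has
a subsequence $(w_n)$ for which there is a number $\gamma$ with
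\begin{equation}\label{eq:below}
\lo_{w_n}\to\gamma\qquad\text{and}\qquad\up_{w_n}<\gamma\ \text{ for all }n.
\end{equation}
\end{enumerate}

Let $\Phi$ be the set of all uniformly bounded families $\varphi=(\varphi_b)_b$
of continuous non-decreasing functions $[0,1]\to\R$. With the distance
$\sup_b\|\varphi_b-\varphi'_b\|_\infty$, it is a complete metric space. We put
$\A:=\{a(x)\mid x\in C\}$. For $a\in\A$ we define $\varphi\circ a$ by
$(\varphi\circ a)_w:=\varphi_b\circ a_w$ for $w\in\Omega_b$.

\begin{theorem}\label{thm:VI}
Assume (A1) and (A2). For all $\varphi$ in a dense $G_\delta$ subset of $\Phi$,
every $\varphi_b$ is strictly increasing and there is an $x^*\in C$ with
\begin{equation}\label{eq:VI}
\pair{\varphi\circ a(x^*)}{y-x^*}\ge0\qquad\text{for all }y\in C.
\end{equation}
\end{theorem}

We first record what (A2) provides. Let $\Gamma_b$ be the set of all $\gamma$
that satisfy~\eqref{eq:below} for some sequence of distinct strategies in
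$\Omega_b$.

\begin{lemma}\label{lem:A2}
For every population $b$ the following statements hold.
\begin{enumerate}
\item[(a)] For each $\sigma>0$, only finitely many $w\in\Omega_b$ have
$\up_w-\lo_w>\sigma$.
\item[(b)] For each $\gamma\in\R$ there is a $\sigma>0$ such that only finitely
many $w\in\Omega_b$ satisfy both $\up_w\ge\gamma$ and $\lo_w<\gamma+\sigma$.
\item[(c)] The set $\Gamma_b$ is countable.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because \eqref{eq:below} implies $\up_{w_n}-\lo_{w_n}\to0$. If (b)
fails, there are distinct $w_n$ with $\up_{w_n}\ge\gamma$ and
$\lo_{w_n}<\gamma+1/n$. The limit $\gamma'$ supplied by (A2) then satisfies
$\gamma'\le\gamma\le\up_{w_n}<\gamma'$ along a subsequence, which is impossible.
By (b), each $\gamma\in\Gamma_b$ is the left endpoint of an open interval that
misses $\Gamma_b$. These intervals are pairwise disjoint, which gives (c).
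\end{proof}

For a bounded family $g=(g_w)_{w\in\Omega}$ of continuous functions and $x\in C$,
define
\[
\|g\|_*:=\sum_bm_b\sup_{w\in\Omega_b}\|g_w\|_\infty,\qquad
\gap(g,x):=\pair gx-\inf_{y\in C}\pair gy .
\]
We have $|\pair gx|\le\|g\|_*\le\sup_w\|g_w\|_\infty$, and therefore
\begin{equation}\label{eq:lip}
|\gap(g,x)-\gap(g',x)|\le2\|g-g'\|_* .
\end{equation}
A \emph{rescaling} is a uniformly bounded family $\chi=(\chi_w)_{w\in\Omega}$ of
continuous functions on $[0,1]$ that contains only finitely many different
functions within each population. We set $(\chi\circ a)_w:=\chi_w\circ a_w$. In
particular, each $\varphi\in\Phi$ is a rescaling.

\begin{lemma}\label{lem:test}
Let $\chi$ be a rescaling.
\begin{enumerate}
\item[(a)] If $x^n\to x$ weakly in $C$, then
$\|\chi\circ a(x^n)-\chi\circ a(x)\|_*\to0$.
\item[(b)] For each $\delta>0$ there is a finite set $Y\subseteq C$ with
$\min_{y\in Y}\gap(\chi\circ a,y)\le\delta$ for all $a\in\A$.
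\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eps>0$ and let $M>0$ bound all $|\chi_w|$. Select finitely many populations
such that the others have total mass at most $\eps/(4M)$. Choose $\sigma>0$ such
that the finitely many functions $\chi_w$ of the selected populations vary by at
most $\eps/2$ on intervals of length $\sigma$. By Lemma~\ref{lem:A2}(a), the set
$\Omega'$ of strategies of these populations with $\up_w-\lo_w>\sigma$ is finite.
For $a,a'\in\A$ we obtain
\[
\|a_w-a'_w\|_\infty\le\sigma\text{ for all }w\in\Omega'
\quad\Longrightarrow\quad\|\chi\circ a-\chi\circ a'\|_*\le\eps .
\]
Together with (A1), this proves (a). By (A1) and the Arzel\`a--Ascoli theorem, it
also yields $a^1,\dots,a^m\in\A$ such that each $a\in\A$ satisfies
$\|\chi\circ a-\chi\circ a^k\|_*\le\eps$ for some $k$. Pick $y^k\in C$ with
$\gap(\chi\circ a^k,y^k)\le\eps$. For $\eps=\delta/3$, \eqref{eq:lip} shows that
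$Y=\{y^1,\dots,y^m\}$ satisfies (b).
\end{proof}

By (A2), mass can escape to infinity only through strategies whose cost lies just
below some $\gamma\in\Gamma_b$, that is, through the sets
\[
B_b(\gamma,\rho):=\{w\in\Omega_b\mid\gamma-\rho\le\lo_w\text{ and }\up_w<\gamma\}.
\]
The following lemma is the main step of the proof.

\begin{lemma}\label{lem:dense}
Fix a population $b$, a number $\gamma$ and $\eta\in(0,1]$. Let
$O(b,\gamma,\eta)$ be the set of all $\varphi\in\Phi$ for which there are
$\rho,\delta>0$ such that, for all $a\in\A$ and $x\in C$,
\begin{equation}\label{eq:O}
\gap(\varphi\circ a,x)\le\delta\quad\Longrightarrow\quad
x\big(B_b(\gamma,\rho)\big)\le\eta .
\end{equation}
Then $O(b,\gamma,\eta)$ is open and dense in $\Phi$.
\end{lemma}

The idea is to penalize $B_b(\gamma,\rho)$ by adding a steep ramp just below
$\gamma$ to $\varphi_b$. Such a ramp also affects the finitely many strategies
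whose cost can lie on either side of $\gamma$. We therefore add many ramps at
separated scales. For each cost profile, one of them has almost the same effect
on these strategies as its predecessor, and that effect was known when the ramp
was chosen.

\begin{proof}
If $\varphi$ satisfies~\eqref{eq:O} with $(\rho,\delta)$, then by~\eqref{eq:lip}
every $\varphi'$ within distance $\delta/4$ satisfies it with $(\rho,\delta/2)$.
So the set is open.

To prove density, let $\varphi^0\in\Phi$ and $\eps>0$. Put
\[
L:=\{w\in\Omega_b\mid\up_w<\gamma\},\qquad
N:=\{w\in\Omega_b\mid\lo_w<\gamma\le\up_w\}.
\]
The set $N$ is finite by Lemma~\ref{lem:A2}(b). Let $\kappa:=\eta/5$, fix an
integer $J\ge\max\{1,|N|/\kappa\}$, and choose $\eps_1\ge\dots\ge\eps_J>0$ with
\[
\sum_{j}\eps_j\le\eps\qquad\text{and}\qquad
\sum_{k>j}\eps_k\le\kappa\eps_j\ \text{ for all }j.
\]
We will choose scales $1=\rho_0\ge\rho_1\ge\dots\ge\rho_J>0$. Given $\rho_j$, let
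$\psi_j$ be the continuous function that is $0$ on $(-\infty,\gamma-2\rho_j]$,
is $1$ on $[\gamma-\rho_j,\infty)$ and is affine in between. Then
$\psi_j\le\psi_{j-1}$.

Suppose that $\rho_{j-1}$ and $\varphi^{j-1}\in\Phi$ have been defined. For
$a\in\A$ put
\[
g^j(a)_w:=(\varphi^{j-1}\circ a)_w+
\begin{cases}
\eps_j\,\psi_{j-1}\circ a_w&\text{if }w\in\Omega_b\setminus L,\\
0&\text{otherwise.}
\end{cases}
\]
This is of the form $\chi\circ a$ for a rescaling $\chi$. By
Lemma~\ref{lem:test}(b), there is a finite set $Y_j\subseteq C$ with
\begin{equation}\label{eq:Yj}
\min_{y\in Y_j}\gap(g^j(a),y)\le\kappa\eps_j\qquad\text{for all }a\in\A .
\end{equation}
The sets $\{w\in L\mid\up_w>\gamma-2\rho\}$ decrease to the empty set as
$\rho\downarrow0$. Since $Y_j$ is finite, we can choose
$\rho_j\in(0,\rho_{j-1}]$ with
\begin{equation}\label{eq:rhoj}
y\big(\{w\in L\mid\up_w>\gamma-2\rho_j\}\big)\le\kappa
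\qquad\text{for all }y\in Y_j .
\end{equation}
Let $\varphi^j\in\Phi$ arise from $\varphi^{j-1}$ by adding $\eps_j\psi_j$ to the
component $b$. This completes the recursion. The final family $\varphi^J$ is
within distance $\eps$ of $\varphi^0$. We show that it satisfies~\eqref{eq:O}
with $\rho=\rho_J$ and $\delta=\kappa\eps_J$.

Fix $a\in\A$ and $x\in C$. The numbers
\[
\Delta_j:=\sum_{w\in N}\int_0^1(\psi_{j-1}-\psi_j)(a_w(\theta))\,
\bar u_b(\theta)\dd\theta,\qquad j=1,\dots,J,
\]
are non-negative, and their sum telescopes to at most $|N|$. Fix a $j$ with
$\Delta_j\le\kappa$. Since $\psi_{j-1}$ and $\psi_j$ both equal $1$ on
$[\gamma,\infty)$, we have
\[
\big(\varphi^j\circ a-g^j(a)\big)_w=
\begin{cases}
\eps_j\,\psi_j\circ a_w&\text{if }w\in L,\\
-\eps_j\,(\psi_{j-1}-\psi_j)\circ a_w&\text{if }w\in N,\\
0&\text{otherwise.}
\end{cases}
\]
For $w\in B_b(\gamma,\rho_J)\subseteq L$ we have $\psi_j\circ a_w=1$, and for
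$w\in N$ we have $x_w\le\bar u_b$. Hence
\begin{equation}\label{eq:lower}
\pair{\varphi^j\circ a}{x}\ge\pair{g^j(a)}{x}
+\eps_j\,x\big(B_b(\gamma,\rho_J)\big)-\kappa\eps_j .
\end{equation}
Let $y\in Y_j$ attain the minimum in~\eqref{eq:Yj}. By~\eqref{eq:rhoj} and then
\eqref{eq:Yj},
\begin{equation}\label{eq:upper}
\pair{\varphi^j\circ a}{y}\le\pair{g^j(a)}{y}+\kappa\eps_j
\le\pair{g^j(a)}{x}+2\kappa\eps_j .
\end{equation}
Finally, $0\le\varphi^J-\varphi^j\le\kappa\eps_j$, and $y$ has total mass at most
$1$. With~\eqref{eq:lower} and~\eqref{eq:upper} this gives
\[
\gap(\varphi^J\circ a,x)\ge\pair{\varphi^j\circ a}{x-y}-\kappa\eps_j
\ge\eps_j\Big(x\big(B_b(\gamma,\rho_J)\big)-4\kappa\Big).
\]
If the left-hand side is at most $\kappa\eps_J\le\kappa\eps_j$, then
$x(B_b(\gamma,\rho_J))\le5\kappa=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:VI}]
For a population $b$ and rationals $0\le\alpha<\beta\le1$, the set
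$\{\varphi\mid\varphi_b(\alpha)<\varphi_b(\beta)\}$ is open. It is also dense,
since we can add a small multiple of the identity to $\varphi_b$. Intersect all
these sets with all $O(b,\gamma,\eta)$ for $\gamma\in\Gamma_b$ and rational
$\eta\in(0,1]$. By Lemmas~\ref{lem:A2}(c) and~\ref{lem:dense} and Baire's
theorem, the intersection is a dense $G_\delta$ set. Fix an element $\varphi$ of
it. Then every $\varphi_b$ is strictly increasing.

\begin{claim}\label{cl:approx}
For every $n\ge1$ there is an $x^n\in C$ with
$\gap(\varphi\circ a(x^n),x^n)\le1/n$.
\end{claim}

Take $Y$ from Lemma~\ref{lem:test}(b) for $\chi=\varphi$ and $\delta=1/n$. For a
probability vector $\lambda\in\R^Y$, let $x_\lambda:=\sum_y\lambda_yy\in C$ and
$f(\lambda):=(\pair{\varphi\circ a(x_\lambda)}{y})_{y\in Y}$. The map $f$ is
continuous by Lemma~\ref{lem:test}(a). By Brouwer's theorem, some $\lambda$
equals the Euclidean projection of $\lambda-f(\lambda)$ onto the simplex. This
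means that $f(\lambda)\cdot(\lambda'-\lambda)\ge0$ for all probability vectors
$\lambda'$. Thus $x^n:=x_\lambda$ satisfies
$\pair{\varphi\circ a(x^n)}{x^n}\le\pair{\varphi\circ a(x^n)}{y}$ for all
$y\in Y$, and the claim follows from the choice of $Y$.

\begin{claim}\label{cl:tight}
For every $\eta>0$ there is a finite set $\Omega'\subseteq\Omega$ with
$\limsup_nx^n(\Omega\setminus\Omega')\le\eta$.
\end{claim}

Since $\sum_bm_b<\infty$, it suffices to prove this within one population $b$ and
for rational $\eta\le1$. Enumerate $\Gamma_b$ as a finite or infinite sequence
$\gamma_1,\gamma_2,\dots$. Let $(\rho_k,\delta_k)$ witness
$\varphi\in O(b,\gamma_k,2^{-k}\eta)$ and put $B_k:=B_b(\gamma_k,\rho_k)$. For
some $m$, the union $\bigcup_{k\le m}B_k$ contains all but finitely many elements
of $\Omega_b$. Otherwise we could pick distinct
$w_m\in\Omega_b\setminus\bigcup_{k\le m}B_k$, whereas by (A2) infinitely many of
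them lie in a single $B_k$. Once $1/n\le\delta_k$ for all $k\le m$,
Claim~\ref{cl:approx} and~\eqref{eq:O} give
$x^n(\bigcup_{k\le m}B_k)\le\eta$. This proves the claim.

\medskip
For $w\in\Omega_b$ we have $0\le x^n_w\le\bar u_b$. By the Dunford--Pettis
theorem and a diagonal argument, we may pass to a subsequence along which every
$x^n_w$ converges weakly in $L^1([0,1])$ to some $x^*_w$. By
Claim~\ref{cl:tight}, $x^n$ then converges weakly to $x^*$ in
$L^1(\Omega\times[0,1])$. Closed convex sets are weakly closed, so $x^*\in C$.
From~\eqref{eq:lip} and Lemma~\ref{lem:test}(a) we conclude
\[
\gap(\varphi\circ a(x^*),x^*)=\lim_n\gap(\varphi\circ a(x^*),x^n)
\le\lim_n\Big(\frac1n+2\|\varphi\circ a(x^*)-\varphi\circ a(x^n)\|_*\Big)=0,
\]
which is~\eqref{eq:VI}.
\end{proof}

\subsection{Breaking Ties}\label{sec:ties}

At a saturation level, infinitely many walks may have the same cost, which
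violates (A2). Regularity allows us to break these ties continuously.

\begin{lemma}\label{lem:ties}
Let $c$ be a regular aggregation function and let $P\subseteq\R_{\ge0}$ be
non-empty and countable. There is a function
$\tilde c:(0,\infty)\times P\to[0,1]$ with the following properties.
\begin{enumerate}
\item[(a)] If $c(\mu,p)<c(\mu',p')$, then $\tilde c(\mu,p)<\tilde c(\mu',p')$.
\item[(b)] For each $p\in P$, the function $\tilde c(\cdot,p)$ is continuous and
non-decreasing, and it does not attain its supremum.
\item[(c)] If $\mu_n\to\infty$ and $p_n\to\infty$ with $p_n\in P$, then
$\tilde c(\mu_n,p_n)\to\sup\tilde c$.
\end{enumerate}
\end{lemma}

\begin{proof}
After composing $c$ with an increasing homeomorphism, we may assume that its
values lie in $(0,1/2)$. Let $\mathcal L$ be the countable set of saturation
levels that arise from prices in $P$. For $\gamma\in\mathcal L$ and $p\in P$,
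regularity says that $\{\mu>0\mid c(\mu,p)=\gamma\}$ is either empty or an
interval with endpoints $0\le\alpha<\beta\le\infty$. With $e^{-\infty}:=0$,
define
\[
t_\gamma(\mu,p):=
\begin{cases}
0&\text{if }c(\mu,p)<\gamma,\\
(e^{-\alpha}-e^{-\mu})/(e^{-\alpha}-e^{-\beta})&\text{if }c(\mu,p)=\gamma,\\
1&\text{if }c(\mu,p)>\gamma.
\end{cases}
\]
This function is continuous and non-decreasing in $\mu$. (If the level set is
empty, it is constant in $\mu$ by the intermediate value theorem.) Choose weights
$\lambda_\gamma>0$ with sum at most $1/2$ and put
$\tilde c:=c+\sum_{\gamma\in\mathcal L}\lambda_\gamma t_\gamma$.

If $c(\mu,p)<c(\mu',p')$, then for each $\gamma$ we have $t_\gamma(\mu,p)=0$ or
$t_\gamma(\mu',p')=1$. This proves (a).

The series converges uniformly, so $\tilde c(\cdot,p)$ is continuous and
non-decreasing. Either $c(\cdot,p)$ is not eventually constant, or it is
eventually equal to some $\gamma\in\mathcal L$. In the second case
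$t_\gamma(\cdot,p)$ is eventually strictly increasing. This proves (b).

For (c), let $\gamma_\infty$ be the supremum of $c$ on $(0,\infty)\times P$. By
monotonicity, $c(\mu_n,p_n)\to\gamma_\infty$. Hence $t_\gamma(\mu_n,p_n)\to1$ for
all $\gamma<\gamma_\infty$. If $\gamma_\infty\in\mathcal L$, then
$c(\mu_0,p_0)=\gamma_\infty$ for some $(\mu_0,p_0)$. For large $n$, the level set
of $\gamma_\infty$ at the price $p_n$ then has $\alpha\le\mu_0$ and
$\beta=\infty$, so $t_{\gamma_\infty}(\mu_n,p_n)\ge1-e^{\mu_0-\mu_n}\to1$. Thus
$\tilde c(\mu_n,p_n)$ tends to $\gamma_\infty+\sum_\gamma\lambda_\gamma$, which
is an upper bound for $\tilde c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be a restriction set. For each commodity $i$, let $\tilde c_i$ be given
by Lemma~\ref{lem:ties} for $c_i$ and $P=\{p_W\mid W\in\W_i\}$. Choose weights
$\pi_n>0$, $n\ge0$, with $\sum_n\pi_n\sum_i\int_n^{n+1}u_i\le1$. For each pair
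$b=(i,n)$ we introduce a population with $\Omega_b:=\W_i\times\{n\}$ and
$\bar u_b(\theta):=\pi_nu_i(n+\theta)$. The formula
\[
x_{(W,n)}(\theta):=\pi_nh_W(n+\theta),\qquad\theta\in[0,1],
\]
defines an affine bijection $h\mapsto x$ from $K$ to $X$. Norm convergence in $X$
implies strong convergence in $K$, and weak convergence in $X$ implies weak
convergence in $K$. In particular, the image $C$ of $S$ is non-empty, closed and
convex.

By Lemma~\ref{lem:loading}(a), there is an upper bound $M_{W,n}$ for all
$\mu_W(h,\cdot)$, $h\in K$, on $[n,n+1]$. For $w=(W,n)$ with $W\in\W_i$ put
\[
a_w(x)(\theta):=\tilde c_i\big(\mu_W(h,n+\theta),p_W\big),\quad
\lo_w:=\tilde c_i(k_W\tau_{\min},p_W),\quad
\up_w:=\tilde c_i(M_{W,n},p_W).
\]
Condition (A1) follows from Lemma~\ref{lem:loading}, because
$\tilde c_i(\cdot,p_W)$ is uniformly continuous on $[k_W\tau_{\min},M_{W,n}]$. To
check (A2), take a sequence of distinct walks in $\W_i$. Their lengths tend to
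infinity. Along a subsequence, their prices are either equal to a constant $p$ or
tend to infinity. By Lemma~\ref{lem:ties}(b) and (c), \eqref{eq:below} holds with
$\gamma=\sup\tilde c_i(\cdot,p)$ in the first case and with
$\gamma=\sup\tilde c_i$ in the second.

Theorem~\ref{thm:VI} now yields strictly increasing functions $\varphi_b$ and a
solution $x^*\in C$ of~\eqref{eq:VI}. Let $h^*\in S$ correspond to $x^*$, and
write $g:=\varphi\circ a(x^*)$. Suppose that an improving rerouting $d$ of $h^*$
leads to a flow in $S$, and let $y\in C$ correspond to that flow. Then
\[
\pair{g}{y-x^*}=\sum_{n}\pi_n\sum_{W,Q}\int_0^1
d_{WQ}(n+\theta)\big(g_{(Q,n)}(\theta)-g_{(W,n)}(\theta)\big)\dd\theta ,
\]
where the series converges absolutely because $g$ is bounded. By
Lemma~\ref{lem:ties}(a), the difference in the integrand is strictly negative
wherever $d_{WQ}(n+\theta)>0$. So the sum is negative,
contradicting~\eqref{eq:VI}. Hence $h^*$ is group-stable, and by
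Lemma~\ref{lem:group} it is a capacitated dynamic equilibrium.
\end{proof}

\subsection{Special Cases}

\subsubsection{Common Aggregation Functions}

If, for every $p\ge0$, the function $c(\cdot,p)$ is strictly increasing or
unbounded above, then $c$ has no saturation level and is regular. All functions
$c(\mu,p)=\psi(\lambda\mu+p)$ with $\lambda\ge0$ and $\psi$ continuous and
non-decreasing are regular as well: for a saturation level $\gamma$, the solution
set in Definition~\ref{def:regular} is empty or unbounded. For arbitrary
aggregation functions we obtain approximate equilibria.

\begin{corollary}\label{cor:eps}
For arbitrary aggregation functions, every restriction set $S$ and every
$\eps>0$, there is an $h\in S$ that satisfies~\eqref{eq:CDE} with
$\Psi_Q(h,\theta)+\eps$ in place of $\Psi_Q(h,\theta)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the regular functions
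$c_i(\mu,p)+\frac\eps2\arctan\mu$.
\end{proof}

\subsubsection{Energy-Feasible Equilibria with Further Constraints}

Let $\W^{\mathrm{en}}\subseteq\W$ be the set of energy-feasible walks of a
battery-extended network. Since Theorem~\ref{thm:main} requires no structure of
this set, it may come from any flow-independent battery model. It can also be
combined with arbitrary closed convex constraints. Examples are budgets
$\sum_W\int g_Wh_W\le\beta$ with measurable $g_W\ge0$, such as a bound on the
energy drawn from a station. They are closed by Fatou's lemma.

\begin{corollary}
Let the aggregation functions be regular, and let $S'$ be a restriction set
containing a flow that uses only walks in $\W^{\mathrm{en}}$. Then there is a
capacitated dynamic equilibrium with respect to
$\{h\in S'\mid h_W=0\text{ for all }W\notin\W^{\mathrm{en}}\}$.
\end{corollary}

\begin{proof}
This set is non-empty, convex and closed, so Theorem~\ref{thm:main} applies.
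\end{proof}

\begin{example}\label{ex:nodom}
Take a path $s,v,t$ with a loop at $v$ and the inflow rate $\one_{[0,1]}$. Let
$W_n$ be the walk that uses the loop $n$ times.

First let $S=\{h\in K\mid h_W\le1/2\text{ for all }W\}$. Given walks $Q\ne Q'$,
split the flow evenly between $Q'$ and a third walk $W$. Then $Q$ is an
unsaturated alternative to $W$ at all times $\theta<1$, while $Q'$ is not. So the
only dominating set is $\W$ itself.

Now let
$S=\{h\in K\mid\sum_{n\ge k}\int h_{W_n}\ge1/k\text{ for all }k\ge1\}$. This set
contains the flow with $h_{W_n}=1/(n(n+1))$ on $[0,1]$ for $n\ge1$. Every flow in
$S$ has total travel time at least $\tau_{\min}\sum_k1/k=\infty$.

Theorem~\ref{thm:main} applies to both sets.
\end{example}

\section{Non-Existence for Irregular Aggregation Functions}

We now show that Theorem~\ref{thm:main} cannot be extended to any further
aggregation function.

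\begin{theorem}\label{thm:counter}
For every irregular aggregation function $c$ there are a network with three nodes
and five edges, a single commodity with aggregation function $c$ and constant
inflow rate on a bounded interval, and a restriction set for which no capacitated
dynamic equilibrium exists.
\end{theorem}

In the construction, infinitely many walks $B_n$ all have the same cost $\gamma$.
They compete with one walk $A$ whose cost depends on a queue. Auxiliary flow
makes this cost oscillate around $\gamma$ over time, at a frequency determined by
how far out the flow on the $B_n$ is placed. Agents on $A$ can then always escape
to a still longer walk $B_N$, unless $A$ carries little flow. In that case,
agents on some $B_n$ can profitably move to $A$.

\subsection{The Network}

By irregularity, there are $p,p'\ge0$, $M,\mu^*>0$ and $\gamma$ with
\[
c(\mu,p)=\gamma\ \text{ for }\mu\ge M,\qquad
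c(\mu,p')<\gamma\ \text{ for }0<\mu<\mu^*,\qquad
c(\mu,p')>\gamma\ \text{ for }\mu>\mu^*.
\]
Stretching the time axis and all transit times by a common factor, while keeping
rates and capacities, multiplies all travel times by that factor. We may
therefore assume $\mu^*=4$. To simplify the notation, we let the clock start at
time $-2$. The network is shown in Figure~\ref{fig:net}, and the inflow rate is
$3$ on $[-2,1]$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[baseline=(v.base),>=stealth,thick]
\node[draw,circle] (s) at (0,0) {$s$};
\node[draw,circle] (v) at (3,0) {$v$};
\node[draw,circle] (t) at (6,0) {$t$};
\path[->] (s) edge[bend left=25] node[above] {$e$} (v)
          (s) edge[bend right=25] node[below] {$e'$} (v)
          (v) edge[loop above] node[above] {$\ell$} (v)
          (v) edge[bend left=25] node[above] {$f$} (t)
          (v) edge[bend right=25] node[below] {$f'$} (t);
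\end{tikzpicture}
\qquad
\begin{tabular}{lccccc}\toprule
edge & $e$ & $e'$ & $\ell$ & $f$ & $f'$\\\midrule
transit time & $1$ & $1$ & $2$ & $2$ & $M$\\
capacity & $2$ & $2$ & $2$ & $6$ & $2$\\
price & $0$ & $0$ & $0$ & $p'$ & $p$\\\bottomrule
\end{tabular}
\caption{The network of Theorem~\ref{thm:counter}, with source $s$ and sink $t$.}
\label{fig:net}
\end{figure}

We use the following walks, where $\ell^n$ stands for $n\ge1$ traversals of the
loop:
\begin{align*}
A&=(e,f),&Z_n^+&=(e,\ell^n,f),&R^+&=(e',f'),\\
B_n&=(e,\ell^n,f'),&Z_n^-&=(e',\ell^n,f),&R^-&=(e,f').
\end{align*}
The walks $B_n$ and $R^\pm$ have price $p$ and travel time at least $M$. The
walks $Z_n^\pm$ have price $p'$ and travel time at least $5$. The edge $f$ never
has a queue, because the edges entering $v$ have total capacity $6$. So under
every flow and at all times,
\begin{equation}\label{eq:costs}
\Psi_{B_n}=\Psi_{R^\pm}=\gamma<\Psi_{Z_n^\pm}
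\qquad\text{and}\qquad
\Psi_A(h,\theta)=c\big(3+q_e(\theta)/2,\,p'\big).
\end{equation}

\subsection{The Restriction Set}

Let $\eta:=1/20$. For $h\in K$ and real $\omega\ge1$ define
\[
\beta_\omega(h):=\sum_{n\ge\omega}\int_0^1h_{B_n},\qquad
r(h):=\max_{k\in\{1,2,\dots\}}\frac{\eta-\beta_k(h)}{k}.
\]
Since $\beta_k(h)\to0$, the maximum exists and lies in $(0,\eta]$. The function
$r$ is convex and strongly continuous. If $k$ attains the maximum, then
$\beta_k(h)<\eta$ and $1/r(h)\ge k/\eta=20k$. Consequently,
\begin{equation}\label{eq:freq}
1/r(h)\ge20\qquad\text{and}\qquad\beta_{1/r(h)}(h)<\eta .
\end{equation}

For $\omega\ge20$ let
$G^\pm_\omega:=\{\theta\in(0,1)\mid\pm\sin(\omega\theta)>1/2\}$. Each of these
open sets occupies a third of every full period. Hence
\begin{equation}\label{eq:G}
|G^\pm_\omega|\ge\frac13\Big(1-\frac{2\pi}{\omega}\Big)>4\eta,
\qquad
\lim_{\omega\to\infty}\int_{G^+_\omega}y=\frac13\int_0^1y
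\quad\text{for all }y\in L^1([0,1]).
\end{equation}
The limit is clear for indicator functions of intervals and follows in general by
approximation.

Next we prescribe the auxiliary flow. For $r\in(0,\eta]$ and $\theta\in[0,1]$ let
$w(r,\theta):=r^4\cos(\theta/r)$. With primes denoting derivatives in $r$,
\[
w'=4r^3\cos(\theta/r)+r^2\theta\sin(\theta/r),\qquad
w''=(12r^2-\theta^2)\cos(\theta/r)+6r\theta\sin(\theta/r).
\]
Thus $|w''|\le2$, and $w,w'\to0$ as $r\to0$. Taylor's formula gives
$w(r,\theta)=\int_0^\eta[r-\sigma]_+w''(\sigma,\theta)\dd\sigma$.

Partition $(0,\eta]\times[0,1]$ into rectangles $J_n\times I_n$, $n\ge1$, such
that $|I_n|\le\sigma^4$ for all $\sigma\in J_n$. For instance, cut the strip
$(\frac1{k+1},\frac1k]\times[0,1]$ into $(k+1)^4$ equal pieces for each $k\ge20$.
Put
\[
\zeta_n^\pm(r,\theta):=\one_{I_n}(\theta)
\int_{J_n}[r-\sigma]_+\,[\pm w''(\sigma,\theta)]_+\dd\sigma,
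\qquad
z_n^\pm(r):=\int_0^1\zeta_n^\pm(r,\theta)\dd\theta .
\]
The functions $z_n^\pm$ are convex, continuous and non-decreasing, and
\begin{gather}
\sum_n(\zeta_n^+-\zeta_n^-)(r,\theta)=w(r,\theta),\qquad
\sum_n(\zeta_n^++\zeta_n^-)(r,\theta)\le r^2,\label{eq:zeta}\\
z_n^+(r)+z_n^-(r)\le2\int_{J_n}[r-\sigma]_+\,\sigma^4\dd\sigma .\label{eq:z}
\end{gather}

Let $S$ be the set of all $h\in K$ that satisfy the following conditions, for
both signs.
\begin{enumerate}
\item[(S1)] On $[-2,0)$ we have $h_A=3$. On $[0,1]$ we have
$h_A+\sum_nh_{B_n}=1$ and $h_{R^\pm}+\sum_nh_{Z_n^\pm}=1$.
\item[(S2)] For all real $\omega\ge20$ we have
$\int_{G^+_\omega}h_A+\beta_\omega(h)\ge\eta$.
\item[(S3)] For all $n$, the function $h_{Z_n^\pm}$ vanishes outside $I_n$, and
$\int_0^1h_{Z_n^\pm}\ge z_n^\pm(r(h))$.
\end{enumerate}
By (S1), no other walks carry flow. The set $S$ is convex and closed, because the
functions $z_n^\pm\circ r$ are convex and continuous and all other conditions are
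closed linear constraints. It is also non-empty. On $[0,1]$, take $h_A=1$, so
that $r(h)=\eta$, take $h_{Z_n^\pm}=\zeta_n^\pm(\eta,\cdot)$, and put the
remaining flow on $R^\pm$. This is feasible by~\eqref{eq:G} and~\eqref{eq:zeta}.
So $S$ is a restriction set.

\subsection{No Flow Is an Equilibrium}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Suppose that $h\in S$ is a capacitated dynamic equilibrium, and write $r:=r(h)$.
A \emph{shift} from $W$ to $Q$ is a flow $H^{W\to Q}(h,\theta,\eps,\delta)$ with
$[\theta,\theta+\delta]\subseteq(0,1)$. It moves a volume of at most
$\eps\delta$. We call the pair $(W,Q)$ \emph{free} if all shifts from $W$ to $Q$
of sufficiently small volume lie in $S$. In that case $Q\in D_W(h,\theta)$ for
all $\theta\in(0,1)$. By~\eqref{eq:CDE},
\begin{equation}\label{eq:free}
(W,Q)\text{ free}\quad\Longrightarrow\quad
h_W=0\text{ a.e.\ on }\{\theta\in(0,1)\mid\Psi_Q(h,\theta)<\Psi_W(h,\theta)\}.
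\end{equation}
All shifts considered below preserve (S1).

\begin{claim}\label{cl:vol}
For all $n$ and both signs, $\int_0^1h_{Z_n^\pm}=z_n^\pm(r)$.
\end{claim}

A shift from $Z_n^\pm$ to $R^\pm$ changes neither $h_A$ nor any $\beta_\omega$.
If the inequality in (S3) were strict, then $(Z_n^\pm,R^\pm)$ would be free and
$Z_n^\pm$ would carry flow. This contradicts~\eqref{eq:costs}
and~\eqref{eq:free}.

\begin{claim}\label{cl:osc}
We have $\Psi_A(h,\cdot)>\gamma$ on $G^+_{1/r}$ and $\Psi_A(h,\cdot)<\gamma$ on
$G^-_{1/r}$.
\end{claim}

By (S1), we have $q_e(0)=2$, and on $[0,1]$ the inflow rate into $e$ is
$2+\sum_n(h_{Z_n^+}-h_{Z_n^-})\ge1$. So the queue stays positive on $[0,1]$, and
\[
q_e(\theta)=2+\sum_n\int_0^\theta(h_{Z_n^+}-h_{Z_n^-}).
\]
By Claim~\ref{cl:vol}, the non-negative functions $h_{Z_n^\pm}$ and
$\zeta_n^\pm(r,\cdot)$ both vanish outside $I_n$ and both have integral
$z_n^\pm(r)$. Their integrals over $[0,\theta]$ therefore agree if
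$\theta\notin I_n$, and differ by at most $z_n^\pm(r)$ otherwise. The intervals
$J_n$ with $\theta\in I_n$ partition $(0,\eta]$. Since
$\int_0^\theta w(r,\cdot)=r^5\sin(\theta/r)$, \eqref{eq:zeta} and~\eqref{eq:z}
yield
\[
\big|q_e(\theta)-2-r^5\sin(\theta/r)\big|
\le2\int_0^r(r-\sigma)\sigma^4\dd\sigma=\frac{r^6}{15}<\frac{r^5}{2}.
\]
Hence $q_e>2$ on $G^+_{1/r}$ and $q_e<2$ on $G^-_{1/r}$. The claim follows
from~\eqref{eq:costs} and $\mu^*=4$.

\medskip\noindent
\emph{Case 1: $\int_0^1h_A>3\eta$.}
By~\eqref{eq:G}, there are $\xi>0$ and an integer $N\ge20$ with
$\int_{G^+_\omega}h_A\ge\eta+\xi$ for all $\omega>N$. Consider a shift from $A$
to $B_N$ of volume at most $\xi$. It preserves (S2) for $\omega>N$ by the choice
of $\xi$. It preserves (S2) for $\omega\le N$ because $\beta_\omega$ gains the
entire shifted volume. No $\beta_k$ decreases, so $r$ does not increase and (S3)
is preserved. Thus $(A,B_N)$ is free. By Claim~\ref{cl:osc} and~\eqref{eq:free},
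$h_A$ vanishes almost everywhere on $G^+_{1/r}$. But then (S2) for $\omega=1/r$
contradicts~\eqref{eq:freq}.

\medskip\noindent
\emph{Case 2: $\int_0^1h_A\le3\eta$.}
Let $n_0\ge1$ be the smallest integer with $\beta_{n_0}(h)\le\eta$. On $[0,1]$,
the walks $A$ and $B_n$, $n\ge n_0$, together carry a volume of at most
$4\eta<|G^-_{1/r}|$. By (S1), there is thus an $n<n_0$ with
\[
\int_{G^-_{1/r}}h_{B_n}>0 .
\]
Consider a shift from $B_n$ to $A$ of volume at most $\beta_n(h)-\eta>0$. For
$\omega\le n$, the value $\beta_\omega$ is at least $\eta$ both before and after
the shift. For $\omega>n$, it does not change. Since $h_A$ only grows, (S2) is
preserved. The positive terms in the definition of $r$ do not change, so (S3) is
preserved as well. Thus $(B_n,A)$ is free. By Claim~\ref{cl:osc}
and~\eqref{eq:free}, $h_{B_n}$ vanishes almost everywhere on $G^-_{1/r}$, a
contradiction.
\end{proof}

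By Section~\ref{sec:sets}, this instance lies within the original setting
of~\cite{GHP}. Theorems~\ref{thm:main} and~\ref{thm:counter} combine to the
following characterization.

\begin{corollary}\label{cor:char}
Let $c$ be an aggregation function, and consider instances in which all
commodities use $c$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] The function $c$ is regular.
\item[(ii)] In every instance with bounded inflow rates of bounded support, every
restriction set contains a capacitated dynamic equilibrium.
\item[(iii)] In every instance with locally integrable inflow rates, every
restriction set contains a group-stable flow.
\end{enumerate}
\end{corollary}

\section{Conclusions}

The finite dominating set in the existence theorem of Graf, Harks and Palkar can
be dispensed with exactly for the regular aggregation functions. In particular,
convexity and closedness of the constraints suffice whenever drivers strictly
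prefer to arrive earlier. For irregular aggregation functions, their theorem
remains applicable, and some hypothesis of its kind is unavoidable.

Our existence proof uses the queueing model only through
Lemma~\ref{lem:loading}, so it carries over to every loading model with the
properties listed there. It is not constructive, as the rescaling comes from
Baire's theorem. We do not know how to find a suitable rescaling effectively from
a description of the restriction set.

\appendix
\section{Technical Lemmas}\label{app}

As in~\cite{CCL,GHP}, we construct the loading by induction over time and derive
its continuity from compactness and uniqueness. The additional point is to
control the infinite sums in~\eqref{eq:L1}.

\begin{proof}[Proof of Lemma~\ref{lem:loading}]
Let $\Lambda(\theta):=\sum_i\int_0^\theta u_i+\theta\sum_e\nu_e$.

\emph{Existence and uniqueness.}
Suppose that the loading exists and is unique on $[0,\bar\theta]$, and that the
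increments of every $F_e$ on this interval are bounded by those of $\Lambda$.
This is true for $\bar\theta=0$, where all $F_{W,j}$ vanish. On
$[0,\bar\theta]$, \eqref{eq:L2} can be written as
\[
T_e(\theta)=\tau_e+\frac{F_e(\theta)}{\nu_e}
+\max_{0\le\zeta\le\theta}\Big(\zeta-\frac{F_e(\zeta)}{\nu_e}\Big).
\]
The last term is non-decreasing and $1$-Lipschitz in $\theta$. Hence $T_e$ is
continuous, $T_e(0)=\tau_e$, $T_e(\theta)\ge\theta+\tau_e$, and for
$\theta\le\theta'$,
\begin{equation}\label{eq:incr}
\frac{F_e(\theta')-F_e(\theta)}{\nu_e}\le T_e(\theta')-T_e(\theta)
\le\frac{F_e(\theta')-F_e(\theta)}{\nu_e}+\theta'-\theta .
\end{equation}
If $T_e$ is constant on an interval, the left inequality shows that $F_e$ and
each of its summands are constant there. Therefore~\eqref{eq:L3} defines unique
non-decreasing functions $F_{W,j}$ with $e^W_j=e$ on
$[0,T_e(\bar\theta)]\supseteq[0,\bar\theta+\tau_{\min}]$. By the same inequality,
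their sum is $\nu_e$-Lipschitz. So on $[0,\bar\theta+\tau_{\min}]$, the
increments of $\sum_W\sum_{j\ge0}F_{W,j}$ are bounded by those of $\Lambda$. In
particular, this holds for each $F_{W,j}$ and each $F_e$. This completes the
induction.

\emph{Part (a).}
By~\eqref{eq:incr} and $T_e(0)=\tau_e$, the functions $T_e$ for $h\in K$ are
uniformly bounded and equicontinuous on bounded intervals. Finite compositions
inherit these properties. The lower bound follows from
$T_e(\theta)\ge\theta+\tau_{\min}$.

\emph{Part (b).}
Let $F^n_{W,j}$ be the loading of $h^n$. All these functions vanish at $0$ and
have increments bounded by those of $\Lambda$. By the Arzel\`a--Ascoli theorem
and a diagonal argument, every subsequence has a further subsequence along which
each $F^n_{W,j}$ converges locally uniformly to some $F'_{W,j}$. Weak convergence
gives $F'_{W,0}(\theta)=\int_0^\theta h_W$.

From~\eqref{eq:L3} we get
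$F^n_{W,j}(\theta+\tau_{\min})\le F^n_{W,j-1}(\theta)$. So
$F^n_{W,j}\le F^n_{W,0}$, and $F^n_{W,j}$ vanishes on $[0,j\tau_{\min}]$. For any
$T'>0$ and $\theta\le T'$ it follows that
\[
\sum_{j=0}^{k_W}F^n_{W,j}(\theta)
\le\Big(1+\frac{T'}{\tau_{\min}}\Big)\int_0^{T'}h^n_W .
\]
By~\eqref{eq:tail}, the series defining $F^n_e(\theta)$ therefore converges
uniformly in $n$ and $\theta\le T'$. Hence, along the subsequence, $F^n_e$,
$q^n_e$ and $T^n_e$ converge locally uniformly to the functions obtained from
$F'$ by~\eqref{eq:L1} and~\eqref{eq:L2}. Equation~\eqref{eq:L3} passes to the
limit as well. By uniqueness, $F'$ is the loading of $h$. Since the initial
subsequence was arbitrary, the whole sequence $T^n_e$ converges locally uniformly
to the exit time function $T_e$ of $h$. The same then holds for finite
compositions, which proves (b).
\end{proof}

\end{document}
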